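\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dz}{\partial_z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Large data scattering and averaging for the nonic Schr\"odinger equation with strong magnetic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The time averaged model of the 3D nonlinear Schr\"odinger equation in a strong magnetic field is energy-critical for the nonic power. We prove that the defocusing nonic model is globally well-posed for all data in the energy space, and that all solutions scatter when there is no potential. This was known only for small data. We then justify the averaging in the energy norm for the original equation, which is energy-supercritical. Without potential, its solutions are global when the field is strong enough, and the convergence is uniform on the whole time axis.
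\end{abstract}

\section{Introduction}

\subsection{The NLS-type models}

Write $\bfx=(x,z)\in\R^2\times\R$, $x^\perp=(-x_2,x_1)$, and
\[
\cH=\tfrac12\big(-i\nabla_x+\tfrac12x^\perp\big)^2,\qquad \cH_z=-\tfrac12\dz^2+V(z),
\]
where $V$ is real and $V''\in L^\infty(\R)$. After a rescaling, the nonlinear Schr\"odinger equation in a constant magnetic field of strength $\ep^{-2}$ takes the form
\begin{equation}\label{ep}
i\partial_t\psi^\ep=\ep^{-2}\cH\psi^\ep+\cH_z\psi^\ep+\lambda|\psi^\ep|^{2\sigma}\psi^\ep.\tag{$\ep$-NLS}
\end{equation}
Frank, M\'ehats and Sparber \cite{FMS} identified the limit of $e^{it\cH/\ep^2}\psi^\ep$ as $\ep\to+0$. It solves
\begin{equation}\label{lmt}
i\partial_t\phi=\cH_z\phi+\lambda F(\phi),\tag{L-NLS}
\end{equation}
\[
F(f)=\frac1{2\pi}\int_0^{2\pi}F_\theta(f)\,d\theta,\qquad
F_\theta(f)=e^{i\theta\cH}\big(|e^{-i\theta\cH}f|^{2\sigma}e^{-i\theta\cH}f\big).
\]
Except in Section \ref{prev}, we take $\sigma=4$ and $\lambda=+1$. Then \eqref{lmt} conserves the mass and
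\begin{align*}
K[\phi]&=\tfrac12\|\nabla_x\phi\|_{L^2}^2+\tfrac18\|x\phi\|_{L^2}^2,\\
E[\phi]&=\tfrac12\|\dz\phi\|_{L^2}^2+\int_{\R^3}V|\phi|^2\,d\bfx+\frac1{10\pi}\int_0^{2\pi}\|e^{-i\theta\cH}\phi\|_{L^{10}}^{10}\,d\theta .
\end{align*}
If $V\equiv0$, the scaling
\begin{equation}\label{scale}
\phi\longmapsto\mu^{1/4}\phi(\mu^2t,x,\mu z)
\end{equation}
preserves \eqref{lmt} and multiplies $K$ by $\mu^{-1/2}$ and $E$ by $\mu^{3/2}$. Hence $K^3E$ is invariant, and the equation is energy-critical. We work in the spaces
\[
\Sigma^s=\{f\in H^s(\R^3):|\bfx|^sf\in L^2\},\qquad \Sigma_0^s=\{f\in H^s(\R^3):|x|^sf\in L^2\}.
\]

\subsection{Previous results}\label{prev}

In \cite{FMS} the limit was justified for $\Sigma^2$ data, up to the maximal time of \eqref{lmt}. Kawakami developed the theory in the energy space.

\begin{theorem*}[\cite{K1}, Theorems 1.2--1.4]
Let $\lambda=+1$.
\begin{enumerate}
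\item In $\Sigma^1$, \eqref{lmt} is globally well-posed for $\sigma=1,2,3$ and locally well-posed for $\sigma=4$.
\item If $\sigma=4$, $V\equiv0$, and the scale-invariant quantity $K[\phi_0]^{3/2}\|\dz\phi_0\|_{L^2}$ is small, the solution is global and scatters in $\Sigma_0^1$.
\item On compact subintervals of the lifespan of $\phi$, one has $e^{it\cH/\ep^2}\psi^\ep\to\phi$ in $\Sigma^1$ for $\sigma=1,2$, and in $\Sigma^2$ for $\Sigma^2$ data and any $\sigma\in\mathbb N$.
\end{enumerate}
\end{theorem*}

Later he proved large data scattering for \eqref{lmt} with $V\equiv0$ and $2<\sigma<4$, for all data in the defocusing case and below the ground state in the focusing case \cite{K3}. He also obtained a global approximation of \eqref{ep} for small data when $\sigma=1$ \cite{K2}. Both \cite{K1} and \cite{K3} state global existence for large data with $\sigma=4$ and $\lambda=+1$ as an open problem. They also suggest using \eqref{lmt} to study \eqref{ep} in its supercritical range $\sigma>2$. We know of no later result on these questions for $\sigma=4$.

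\subsection{Main results}

For a time interval $I$ we use the following norm, which is invariant under \eqref{scale}:
\[
\|\phi\|_{W(I)}=\|e^{-i\theta\cH}\phi(t)\|_{L^8_t(I;\,L_z^\infty(\R;\,L^{16}_{\theta,x}([0,2\pi]\times\R^2)))}.
\]

\begin{thm}[Global well-posedness and scattering for the limit equation]\label{main1}\quad
\begin{enumerate}
\item For every $\phi_0\in\Sigma^1$, \eqref{lmt} has a unique solution $\phi\in C(\R,\Sigma^1)$ with $\phi(0)=\phi_0$ and $\|\phi\|_{W(I)}<\infty$ for all bounded $I$. On each bounded interval, the solution map is locally Lipschitz and preserves $\Sigma^2$ regularity.
\item If $V\equiv0$, the same holds in $\Sigma_0^1$, and
\[
\|\phi\|_{W(\R)}\le C\big(K[\phi_0]^3E[\phi_0]\big)
\]
for a nondecreasing function $C$. Moreover, there are $\phi_\pm\in\Sigma_0^1$ such that
\[
\lim_{t\to\pm\infty}\|\phi(t)-e^{it\dz^2/2}\phi_\pm\|_{\Sigma_0^1}=0.
\]
\end{enumerate}
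\end{thm}

With \cite{K1}, this gives global well-posedness of the defocusing model for all the integer powers $1\le\sigma\le4$. To treat the two cases of Theorem \ref{main1} together, we fix one of the following settings.
\begin{itemize}
\item[(A)] $V''\in L^\infty$, $X^s=\Sigma^s$, and $I_T=[-T,T]$ for an arbitrary $T<\infty$. We put $\kappa=1$.
\item[(B)] $V\equiv0$, $X^s=\Sigma_0^s$, and $I_T=\R$. We put $\kappa=0$.
\end{itemize}
The scaling-critical Sobolev index of the nonic equation \eqref{ep} on $\R^3$ is $5/4$.

\begin{thm}[Strong magnetic confinement limit]\label{main2}
Let $\phi$ be the solution of \eqref{lmt} with data $\psi_0\in X^1$. Let $\psi_0^\ep\in X^{5/4}$ satisfy
\begin{equation}\label{data}
\|\psi_0^\ep-\psi_0\|_{X^1}+\ep^{1/4}\|\psi_0^\ep\|_{X^{5/4}}\to0\qquad\text{as }\ep\to+0.
\end{equation}
Then, for all small $\ep$, \eqref{ep} has a unique solution $\psi^\ep\in C(I_T,X^{5/4})\cap L^8(I_T,L^\infty(\R^3))$ with data $\psi_0^\ep$, and
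\[
\lim_{\ep\to+0}\ \sup_{t\in I_T}\|e^{it\cH/\ep^2}\psi^\ep(t)-\phi(t)\|_{X^1}=0 .
\]
In setting {\rm(B)}, $\psi^\ep$ is global and scatters in $\Sigma_0^{5/4}$.
\end{thm}

Condition \eqref{data} holds for any fixed datum $\psi_0^\ep=\psi_0\in X^{5/4}$. It also holds for any $\psi_0\in X^1$ truncated at frequency $\ep^{-1}$, by dominated convergence. The weight $\ep^{1/4}$ is optimal in the following sense.

\begin{prop}\label{sharp}
Let $\Lambda_\ep\to\infty$ as $\ep\to+0$. There are $\psi_0^\ep\in C_c^\infty(\R^3)$ with $\|\psi_0^\ep\|_{\Sigma^1}\to0$ and $\ep^{1/4}\|\psi_0^\ep\|_{\Sigma^{5/4}}\le\Lambda_\ep$ for small $\ep$, which have the following property. For no $\tau>0$ and no sequence $\ep\to+0$ do the corresponding solutions of \eqref{ep} exist on $[0,\tau]$ and stay bounded in $L^\infty([0,\tau],\Sigma_0^1)$.
\end{prop}

We do not settle the case where $\ep^{1/4}\|\psi_0^\ep\|_{X^{5/4}}$ is bounded but does not tend to zero. Nor do we determine the scattering threshold of the focusing nonic model.

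The proof of Theorem \ref{main1} uses the one-dimensional interaction Morawetz identity of Planchon--Vega \cite{PV} and Colliander--Grillakis--Tzirakis \cite{CGT}. We apply it to the high frequency part of the solution, as in \cite{CKSTT,KV}. Those works absorb the truncation errors by using a minimal counterexample. We instead bound the errors at frequency $L$ by a single density $q_L(t)$, and count the intervals with $\int q_L\,dt\le1$ that are needed to cover a given interval. When $L$ doubles, each interval splits into three, unless a fixed amount of energy is left behind near frequency $L$. This can happen only boundedly often along a nested family. The resulting growth $3^k$ beats the parabolic rate $4^k$, and a second nested family then gives the full bound.

The idea of reaching a contradiction from energy left at many scales is due to Bourgain \cite{B}; see also Tao \cite{T}. An analogue of the H\"older step in \eqref{force} appears in the work of Su and Zhao \cite{SZ} on the focusing quintic equation.

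\medskip\noindent
\textbf{Organization of the paper.} Section \ref{Pre} contains the notation and the local theory. Section \ref{Wp} proves Theorem \ref{main1}. Section \ref{Sml} proves Theorem \ref{main2} and Proposition \ref{sharp}.

\section{Preliminaries}\label{Pre}

\subsection{Notation}

Time intervals are contained in $I_T$. In setting (A), constants may depend on $T$ and $V$. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, and $\la\cdot,\cdot\ra$ for the inner product of $L^2(\R^2_x)$, linear in the first slot.

Let $H=-\Delta_x+|x|^2/4$, whose spectrum is $\{1,2,\dots\}$. For $0\le s\le2$ we use on $X^s$ the equivalent norm $\|(H-\dz^2+\kappa z^2)^{s/2}f\|$; see \cite{BCM}. The operator $e^{-i\theta\cH}$ is the product of $e^{-i\theta H/2}$ and a rotation in $x$, and $e^{-i\pi H}f(x)=-f(-x)$. Put $\tilde f(\theta,x)=e^{-i\theta H}f(x)$, and give $\Omega=(\R/2\pi\mathbb Z)\times\R^2$ the measure $d\theta\,dx/2\pi$. Then
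\[
\la F(f),g\ra=\int_\Omega|\tilde f|^8\tilde f\,\overline{\tilde g}.
\]
We set
\[
|f|_p=\|\tilde f\|_{L^p(\Omega)},\qquad P(f)=|f|_{10}^{10}.
\]
Thus $|f|_2=\|f\|_{L^2_x}$, and the derivative of $P$ at $f$ is $10\re\la F(f),\cdot\ra$. For a function on $\R^3$, these quantities are functions of $z$.

The letters $L,M,N,A$ denote elements of $2^{\mathbb Z}$. Define
\[
\Pi_{\le N}=1_{\{H\le N^2\}},\quad\Pi_{>N}=1-\Pi_{\le N},\quad\Pi_N=\Pi_{\le N}-\Pi_{\le N/2},\quad T_N=\chi(D_z/N)\Pi_{\le N}.
\]
Here $\chi\in C_c^\infty([-2,2])$ is even, $0\le\chi\le1$, and $\chi=1$ on $[-1,1]$. We have $T_N=0$ for $N<1$, and $T_NT_M=T_M$ for $M\le N/2$.

\subsection{Basic estimates}

Mehler's formula gives
\begin{equation}\label{mehler}
\|e^{-sH}\|_{L^1(\R^2)\to L^\infty(\R^2)}\le(4\pi|\sinh s|)^{-1},\qquad\re s>0.
\end{equation}

\begin{lemma}\label{trans}
For $4\le p\le\infty$,
\[
|f|_4\lesssim|f|_2,\qquad|\Pi_{\le N}f|_p\lesssim N^{1-4/p}|f|_2,\qquad P(\Pi_{>N}f)\lesssim P(f).
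\]
\end{lemma}
\begin{proof}
The first bound is Strichartz's estimate for $H$. The second follows for $p=\infty$ from \eqref{mehler} with $s=2N^{-2}$, and then for all $p$ by H\"older's inequality. The third is the M.~Riesz theorem, since $\Pi_{>N}$ acts on $\tilde f$ by truncating its Fourier series in $\theta$.
\end{proof}

\begin{lemma}\label{sum}
Let $p>q>0$ and $s>0$. If $0\le g_N\le r_N$ and $r_{2N}\ge2^sr_N$, then
\[
\Big(\sum_Ng_N\Big)^p\lesssim\sup_Nr_N^{p-q}g_N^q .
\]
\end{lemma}
\begin{proof}
Call the right side $\tau^p$. Use $g_N\le r_N$ where $r_N\le\tau$, and $g_N\le\tau(\tau/r_N)^{(p-q)/q}$ elsewhere. Both sums are $O(\tau)$.
\end{proof}

Write $V=V_1+V_2$, where $V_1$ is the convolution of $V$ with an even mollifier. Then $V_2$ is bounded, and so are all derivatives of $V_1$ of order at least two. By Fujiwara's theorem \cite{Fu}, there is $\delta>0$ such that
\begin{equation}\label{disp}
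\|e^{-it(-\dz^2/2+V_1)}\|_{L^1(\R)\to L^\infty(\R)}\lesssim|t|^{-1/2},\qquad t\neq0,\ \kappa|t|\le\delta .
\end{equation}

\begin{lemma}\label{long}
For $0\le s\le2$, $e^{-it\cH_z}$ is bounded on $X^s$, uniformly on $I_T$. Moreover,
\begin{align}
\|e^{-it\cH_z}f\|_{L^4_tL^\infty_zL^2_x}&\lesssim\|f\|,\label{str}\\
\sum_NN^{2s}\|[V,T_N]f\|^2&\lesssim\kappa\|f\|_{X^s}^2\qquad(1\le s<2).\label{comm}
\end{align}
\end{lemma}
\begin{proof}
The first claim follows from $[\dz,\cH_z]=V'$, $[z,\cH_z]=\dz$, Gronwall's lemma and interpolation. Strichartz's estimate \eqref{str} follows from \eqref{disp} and Minkowski's inequality, with $V_2$ treated as a forcing term. For \eqref{comm}, insert $V(z)-V(y)=V'(y)(z-y)+O(|z-y|^2)$ into the kernel of the commutator. For $N\ge1$ this gives
\[
\|[V,T_N]f\|\lesssim N^{-1}\|\chi'(D_z/N)(V'f)\|+N^{-2}\|f\|.
\]
The function $\chi'$ is supported in $1\le|\zeta|\le2$, and multiplication by $V'$ maps $\Sigma^s$ to $H^{s-1}$ by interpolation. Summing in $N$ proves \eqref{comm}.
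\end{proof}

\subsection{Local theory and conservation}

For a function $u(t,x,z)$, put
\[
b_N(t)=N^{1/2}\sup_z|\Pi_Nu|_2,\qquad n_N=N^2b_N^6,\qquad\omega(u)=\Big(\sum_NN^{1/4}b_N\Big)^8,
\]
\[
\|u\|_{Z(I)}=\Big(\sum_N\int_In_N\,dt\Big)^{1/6},\qquad\|u\|_{S(I)}=\|u\|_{L^\infty(I,X^1)}+\|u\|_{Z(I)}.
\]
The inequality $\sup_z|f|_2^2\le2\|f\|\|\dz f\|$ gives $b_N\lesssim\|u\|_{X^1}$. By Lemmas \ref{trans} and \ref{sum},
\begin{equation}\label{om}
\sup_z|u|_{16}^8\lesssim\omega(u),\qquad\omega(\Pi_{\le L}u)\lesssim\|u\|_{X^1}^2\sum_{N\le L}n_N\qquad(L\le\infty).
\end{equation}
The same lemmas, applied with $g_N=N^{3/5}|\Pi_Nu|_2\le N^{1/10}b_N$, $p=10$ and $q=2$, give
\begin{equation}\label{pot}
\int\sup_{M\ge L}P(\Pi_{>M}u)\,dz\lesssim\Big(\sup_{N>L}b_N\Big)^8\sum_NN^2\|\Pi_Nu\|^2.
\end{equation}
In particular, $E$ is continuous on $X^1$.

For $u=e^{-it\cH_z}f$, \eqref{str} gives $\int n_N\,dt\lesssim\|f\|_{X^1}^2N^4\|\Pi_Nf\|^4$. Hence, by Minkowski's inequality,
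\begin{equation}\label{lin}
\|u\|_{S(I)}\lesssim\|u(t_0)\|_{X^1}+\|(i\partial_t-\cH_z)u\|_{L^1(I,X^1)},\qquad t_0\in I.
\end{equation}

Let $\Gamma$ range over the operators $\partial_{x_j},x_j,\dz,\kappa z$. Conjugation by $e^{i\theta H}$ preserves their span, with bounded coefficients. We use Leibniz's rule and H\"older's inequality on $\Omega$, placing the test function and one factor in $L^4$ and the other eight factors in $L^{16}$. With $\omega=\omega(u)+\omega(v)$ we obtain
\begin{align}
|F(u)-F(v)|_2&\lesssim(|u|_{16}+|v|_{16})^8|u-v|_2,\label{F0}\\
\|F(u)-F(v)\|_{X^1}&\lesssim\omega\|u-v\|_{X^1}+\omega^{7/8}\omega(u-v)^{1/8}\|v\|_{X^1},\label{F1}\\
\|F(u)\|_{X^2}&\lesssim\omega(u)\|u\|_{X^2}+\omega(u)^{7/8}\sum_\Gamma\omega(\Gamma u)^{1/8}\|u\|_{X^1}.\label{F2}
\end{align}

\begin{lemma}\label{local}
For $f\in X^1$, \eqref{lmt} has a maximal solution $u$, continuous in $X^1$, with $u(0)=f$ and with finite $Z$ norm on compact intervals. It is unique among solutions with locally finite $W$ norm, and it conserves the mass, $K$ and $E$. If $0\in I$ and $\|u\|_{S(I)}\le R$, then the following hold.
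\begin{enumerate}
\item $\|F(u)\|_{L^1(I,X^1)}\lesssim R^9$, and $e^{it\cH_z}u(t)$ has limits in $X^1$ at the endpoints of $I$.
\item Data $g$ with $\|g-f\|_{X^1}\le c(R)$ generate solutions $u_g$ on $I$, and $\|u_g-u\|_{S(I)}\le C(R)\|g-f\|_{X^1}$.
\item If $f\in X^2$, then $u\in(C\cap L^\infty)(I,X^2)$ and $F(u)\in L^1(I,X^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $u$ and $v$ are $O(R)$ in $L^\infty X^1$ and $O(\eta)$ in $Z$, where $\eta\le R$. By \eqref{om} and \eqref{F1},
\[
\|F(u)\|_{L^1X^1}\lesssim R^3\eta^6,\qquad\|F(u)-F(v)\|_{L^1X^1}\lesssim R^{11/4}\eta^{21/4}\|u-v\|_S .
\]
With \eqref{lin}, this gives a contraction on any interval where $\|e^{-it\cH_z}f\|_Z$ is small. It also gives (1), and it gives (2) after $I$ is divided into $C(R)$ intervals of small $Z$ norm.

For (3), apply \eqref{lin} to $\Gamma u$, using \eqref{F2} and $\|[\Gamma,\cH_z]u\|_{X^1}\lesssim\kappa\|u\|_{X^2}$. On the same intervals, shortened if $\kappa=1$, the iteration preserves a ball for the norm $\sum_\Gamma\|\Gamma u\|_S$. Uniqueness follows from \eqref{F0} and Gronwall's lemma.

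For $X^2$ solutions the conservation laws follow by differentiation. For $K$ one uses $\im\la F(u),Hu\ra=0$, which comes from $P(e^{isH}u)=P(u)$. They extend to $X^1$ solutions by (2).
\end{proof}

Lemma \ref{sum} with $q=4$ gives $\omega(u)\lesssim\|u\|_{X^1}^4\sup_z|H^{1/2}u|_2^4$. The local solutions of \cite{K1} therefore have finite $W$ norm and coincide with ours.

\section{Global well-posedness of \eqref{lmt}}\label{Wp}

Theorem \ref{main1} follows from the next a priori estimate.

\begin{prop}\label{key}
Let $u$ solve \eqref{lmt} on a compact interval $I_*\subset I_T$, and suppose $\|u\|_{L^\infty(I_*,X^1)}\le R$. Then $\|u\|_{Z(I_*)}\le C(R)$.
\end{prop}

By Lemma \ref{local}, we may assume that $u\in C(I_*,X^2)$, which justifies the computations below. Until the end of Section \ref{count}, constants may depend on $R$, and all intervals are compact subintervals of $I_*$.

\subsection{The densities}

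Set
\[
w_N=T_Nu,\qquad v_N=u-w_N,\qquad h_N=\Pi_{>N}u,\qquad m_N=N^2\|v_N\|^2,
\]
\[
\rho_N=|v_N|_2^2,\qquad j_N=\im\la\dz v_N,v_N\ra,\qquad e_N=|\dz v_N|_2^2 .
\]
The symbol of $1-T_N$ vanishes where $H\le N^2$ and $|D_z|\le N$. Hence, at every time,
\begin{equation}\label{basic}
\sum_Nm_N\lesssim1,\qquad\|v_N\|_{X^1}\lesssim1,\qquad\|\rho_N\|_{L^\infty}+\|j_N\|_{L^1}\lesssim N^{-1}m_N^{1/2}.
\end{equation}
Also $\|v_N\|\le\|v_M\|$ for $M\le N$.

Let $k_N(z)=N/(1+N^2z^2)$. The quantity controlled by the Morawetz identity is
\[
\nu_N=N^3d_N+N^3\int(k_N*\rho_N)P(v_N)\,dz,\qquad d_N=\int(e_N\rho_N-j_N^2)\,dz\ge0 .
\]
Put $p_L=\sup_{M\ge L}P(h_M)$ and $q_{1/2}=0$. For $L\ge1$ define
\begin{align*}
q_L&=\sum_{N\le L}n_N+L^3\int|h_L|_8^8\,dz+\sum_{1/2\le M\le L/2}\Big(\frac LM\Big)^{3/2}M^3\int(k_M*\rho_M)\,p_L\,dz,\\
\ell_L&=\sum_N\min\{1,L/N\}^2n_N .
\end{align*}

\begin{lemma}\label{compare}
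For $L\ge1/2$ we have
\begin{equation}\label{rec}
n_{2L}\lesssim m_L\nu_L,\qquad q_{2L}\le2^{3/2}q_L+C\nu_L .
\end{equation}
For $L\ge1$ we have $q_L\lesssim\ell_L$.
\end{lemma}
\begin{proof}
Let $M>L$, so that $\Pi_Mu=\Pi_Mv_L$, and put $r=|\Pi_Mu|_2^2$. Where $\rho_L\ne0$,
\[
\dz r=2\re\big\la\dz v_L-i\tfrac{j_L}{\rho_L}v_L,\Pi_Mv_L\big\ra,\qquad\big|\dz v_L-i\tfrac{j_L}{\rho_L}v_L\big|_2^2=e_L-\frac{j_L^2}{\rho_L}.
\]
Thus $\|\dz r\|_{L^2}^2\le4d_L$. Since $\|r\|_{L^\infty}^3\lesssim\|r\|_{L^1}\|\dz r\|_{L^2}^2$, we get
\begin{equation}\label{GN}
\sup_z|\Pi_Mu|_2^6\lesssim\|\Pi_Mv_L\|^2d_L .
\end{equation}
The case $M=2L$ is the first bound in \eqref{rec}.

By \eqref{GN}, $g_M=M^{1/2}|\Pi_Mu|_2$ satisfies $g_M\lesssim(Md_L)^{1/6}$. Lemmas \ref{trans} and \ref{sum}, with $p=8$ and $q=2$, give
\[
\int|h_{2L}|_8^8\,dz\lesssim d_L\sum_MM^2\|\Pi_Mu\|^2\lesssim d_L .
\]
Moreover $p_{2L}\le p_L\lesssim P(v_L)$ by Lemma \ref{trans}. Hence $n_{2L}$, the second term of $q_{2L}$, and the summand $M=L$ in its third term are all $O(\nu_L)$. The remaining terms add up to at most $2^{3/2}q_L$.

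For the last claim, let $b_*=\sup_{N>L}b_N$, so that $L^2b_*^6\le\ell_L$. For $M>L$, interpolation between $L^2_z$ and $L^\infty_z$ gives $\|g_M\|_{L^8_z}\lesssim M^{-1/8}b_*^{3/4}$. So the second term of $q_L$ is $O(L^2b_*^6)$. By \eqref{pot} and $\|\rho_M\|_{L^\infty}\lesssim M^{-1}$, the third term is
\[
\lesssim b_*^8\sum_{M\le L}(L/M)^{3/2}M^2\lesssim L^2b_*^6 .\qedhere
\]
\end{proof}

\subsection{The truncation errors}

Fix $1/2\le N\le L$ with $L\ge1$, and drop the index $N$ from $v,w,\rho,j,e$. Then
\[
i\partial_tv=\cH_zv+F(v)+\cR,\qquad\cR=\cR_1+\cR_2+\cR_3+\cR_4,
\]
where
\begin{align*}
\cR_1&=F(u)-F(v)-F(w),&\cR_2&=-T_N(F(u)-F(w)),\\
\cR_3&=(1-T_N)F(w),&\cR_4&=[V,T_N]u .
\end{align*}
Let $Q=P(v+w)-P(v)-P(w)-10\re\la F(w),v\ra$. This is the part of $P(v+w)$ of degrees $2$ to $9$ in $v$. Let $Q_*$ be its derivative with respect to $w$ in the direction $\dz w$. Then
\begin{equation}\label{Q}
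\dz Q=10\re\la\cR_1,\dz v\ra+Q_* .
\end{equation}
Finally, put $\beta_N=N\|\cR_4\|$, and $\beta_N=0$ for $N<1$. By \eqref{comm}, $\sum_N\beta_N^2\lesssim\kappa$.

\begin{lemma}\label{err}
Let $\mathcal E=\big((N/L)^{9/4}+m_N\big)q_L$. Then
\begin{gather}
N^2\int\big(|\la\cR_1,v\ra|+|\la\cR_2,v\ra|+|Q|\big)dz+N\int\big(|\la\dz\cR_2,v\ra|+|Q_*|\big)dz\lesssim\mathcal E,\label{err1}\\
N\|\cR_3\|\lesssim q_L\,m_{N/32}^{1/2}.\label{err2}
\end{gather}
If $N=1/2$, the left sides vanish.
\end{lemma}
\begin{proof}
Let $N\ge1$, and set
\[
c=\sum_{1/2\le M\le N/2}M\,k_M*|v_M|_2 .
\]
We have $w=\sum_{1/2\le M\le N/2}T_{2M}v_M$ and $v=(1-T_N)v_{N/2}$. Lemma \ref{trans} and $k_N*k_N+k_N\lesssim k_{N/2}$ therefore give
\begin{equation}\label{c}
|w|_\infty+N^{-1}|\dz w|_\infty+N\,k_N*|v|_2\lesssim c .
\end{equation}
Write $v=h+g$, where $h=h_L$ and $g=\Pi_{\le L}u-w$. By \eqref{om},
\begin{equation}\label{low}
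|g|_{16}+|w|_{16}+N^{-1}|\dz w|_{16}\lesssim q_L^{1/8}.
\end{equation}
Pointwise on $\Omega$, $|\tilde v|^9\lesssim|\tilde h|^9+\min\{|\tilde v|^2|\tilde g|^7,|\tilde v||\tilde g|^8\}$. Using \eqref{c}, \eqref{low} and $|v|_4^2\lesssim\rho$, we obtain
\begin{align*}
|\la\cR_1,v\ra|+|Q|+N^{-1}|Q_*|&\lesssim\int_\Omega\big(|\tilde v|^9+|\tilde v|^2|\tilde w|^7\big)\big(|\tilde w|+N^{-1}|\dz\tilde w|\big)\\
&\lesssim c\,|h|_9^9+q_L\,\rho .
\end{align*}
For $\cR_2$, we move $\Pi_{\le N}$ onto $v(z)$ and estimate $\Pi_{\le N}v(z)$ in $L^\infty(\Omega)$ or in $L^4(\Omega)$. This gives
\[
\big(|\la\cR_2,v\ra|+N^{-1}|\la\dz\cR_2,v\ra|\big)(z)\lesssim\int k_N(z-y)\big(N|h(y)|_9^9+q_L|v(y)|_2\big)|v(z)|_2\,dy .
\]
By \eqref{c}, the left side of \eqref{err1} is thus $\lesssim N^2\int c|h|_9^9\,dz+m_Nq_L$.

By the Cauchy--Schwarz inequality,
\[
c^2\lesssim\sum_{1/2\le M\le N/2}(N/M)^{1/2}M^2\,k_M*\rho_M,\qquad\text{so}\qquad\int c^2p_L\,dz\lesssim N^{1/2}L^{-3/2}q_L .
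\]
Since $|h|_9^9\le|h|_8^4|h|_{10}^5$, we conclude that
\begin{equation}\label{force}
N^2\int c|h|_9^9\,dz\le N^2\Big(\int|h|_8^8\,dz\Big)^{1/2}\Big(\int c^2p_L\,dz\Big)^{1/2}\lesssim(N/L)^{9/4}q_L .
\end{equation}
This proves \eqref{err1}.

The function $F(w_{N/32})$ has $z$-frequencies at most $9N/16$. Because of the integration in $\theta$, its spectral support for $H$ lies below $5(N/32)^2$. Hence $(1-T_N)F(w_{N/32})=0$. By \eqref{F0} and \eqref{om},
\[
\|\cR_3\|\le\|F(w_N)-F(w_{N/32})\|\lesssim q_L\|T_Nv_{N/32}\|\lesssim q_LN^{-1}m_{N/32}^{1/2}.\qedhere
\]
\end{proof}

\subsection{The Morawetz estimate and persistence of energy}

\begin{lemma}\label{mor}
Let $I=[t_0,t_1]$, $1/2\le N\le L$ and $L\ge1$. Then
\[
\int_I\nu_N\lesssim m_N(t_0)^{3/2}+m_N(t_1)^{3/2}+\int_I\Big(m_N^{1/2}(N/L)^{9/4}q_L+m_N(q_L+\kappa)\Big).
\]
Moreover, $\int_{I_*}\nu_{1/2}\lesssim1$.
\end{lemma}
\begin{proof}
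The local conservation laws for $v$ are
\begin{align*}
\partial_t\rho+\dz j&=2\im\la\cR,v\ra=:G_0,\\
\partial_tj+\dz\big(e-\tfrac14\dz^2\rho+\tfrac45P(v)\big)&=-V'\rho+2\re\la\cR,\dz v\ra-\dz\re\la\cR,v\ra .
\end{align*}
By \eqref{Q}, the last right side equals $G_1+\dz G_2$, where
\begin{align*}
G_1&=-V'\rho-\tfrac15Q_*-2\re\la\dz\cR_2,v\ra+2\re\la\cR_3+\cR_4,\dz v\ra,\\
G_2&=\tfrac15Q+2\re\la\cR_2,v\ra-\re\la\cR,v\ra .
\end{align*}
Lemma \ref{err} and \eqref{basic} give
\begin{equation}\label{G}
N^2\big(\|G_0\|_{L^1}+\|G_2\|_{L^1}\big)\lesssim\mathcal E+m_N^{1/2}\big(q_Lm_{N/32}^{1/2}+\beta_N\big),\qquad N\|G_1\|_{L^1}\lesssim\mathcal E+q_L+\kappa .
\end{equation}

Let $\mu=\delta_0+k_N$, and let $a$ be the bounded odd function with $a'=\mu$. Put $\mathcal M=\int(a*\rho)j\,dz$. By \eqref{basic}, $N^3|\mathcal M|\lesssim m_N^{3/2}$. Integration by parts gives
\begin{align*}
\frac{d\mathcal M}{dt}={}&\int\Big((\mu*\rho)e+\tfrac14(\mu*\dz\rho)\dz\rho-(\mu*j)j\Big)dz+\frac45\int(\mu*\rho)P(v)\,dz\\
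&+\int\Big((a*G_0)j+(a*\rho)G_1-(\mu*\rho)G_2\Big)dz .
\end{align*}
Let $\alpha=\la\dz v,v\ra=\frac12\dz\rho+ij$, so that $|\alpha|^2\le e\rho$. The first integral is the integral against $\mu(z-y)$ of
\[
\tfrac12\big(e(z)\rho(y)+e(y)\rho(z)\big)+\re\big(\alpha(z)\alpha(y)\big)\ge0 .
\]
On the diagonal, this expression is at least $e\rho-j^2$. So the first two integrals add up to at least $\frac45N^{-3}\nu_N$.

By \eqref{basic} and \eqref{G}, $N^3$ times the third integral is $O(m_N^{1/2}\mathcal E+m_N(q_L+\kappa))$. Integration in time proves the first claim. For $N=1/2$ we have $\cR=0$ and $Q=0$, so the only error is the one from $V'\rho$, which is $O(\kappa)$.
\end{proof}

\begin{lemma}\label{persist}
For all $\Lambda,\eta>0$ there is $B=B(\Lambda,\eta,R)$ with the following property. Let $L_1,\dots,L_k\ge1$ be distinct, and let $I_1,\dots,I_k$ be intervals with a common point. If
\[
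\int_{I_i}q_{L_i}\le\Lambda\qquad\text{and}\qquad\sup_{I_i}m_{L_i}\ge\eta\qquad(1\le i\le k),
\]
then $k\le B$.
\end{lemma}
\begin{proof}
Define
\[
\bar m_N=\sum_{M\le N}\frac MN\,m_M,\qquad\gamma_N=\sum_{M\le N}\frac MN\int_{I_*}\beta_M^2\,dt .
\]
Then $\sum_N(\bar m_N(t)+\gamma_N)\lesssim1$ for every $t$. Let $L\ge1$. For $1\le M\le L$, the bound for $G_0$ in \eqref{G} gives
\[
\Big|\frac{dm_M}{dt}\Big|\lesssim(q_L+\kappa)(m_M+m_{M/32})+(M/L)^{9/4}q_L+\beta_M^2 .
\]
For $M<1$, $m_M$ is constant by conservation of mass. Hence, for $N\le L$, the function $y=\bar m_N+(N/L)^{9/4}$ satisfies
\[
|y'|\lesssim(q_L+\kappa)y+\sum_{M\le N}(M/N)\beta_M^2 .
\]
Suppose that $\int_Iq_L\le\Lambda$, and take $N=L/A$ with $A\ge1$. Since $m_L\le A^2\bar m_{L/A}$, Gronwall's lemma gives, for all $t_*\in I$,
\[
\sup_Im_L\le C_\Lambda\Big(A^2\big(\bar m_{L/A}(t_*)+\gamma_{L/A}\big)+A^{-1/4}\Big).
\]
Choose $A$ so that $C_\Lambda A^{-1/4}\le\eta/2$, and let $t_*$ be the common point. Then
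\[
\bar m_{L_i/A}(t_*)+\gamma_{L_i/A}\ge\frac{\eta}{2C_\Lambda A^2}
\]
for every $i$. The numbers $L_i/A$ are distinct, so summing over $i$ bounds $k$.
\end{proof}

\subsection{Counting intervals}\label{count}

\begin{lemma}\label{tree}
Let $L\ge1$ and $\int_Iq_L\le\Lambda$. Then $\int_In_N\lesssim_\Lambda(N/L)^{8/5}$ for all $N\ge L$.
\end{lemma}
\begin{proof}
By dividing $I$, we may assume $\Lambda=1$. We build a tree with root $(I,L)$, whose nodes are pairs $(J,M)$ with $\int_Jq_M\le1$. For such a pair, \eqref{rec} and Lemma \ref{mor} give
\[
\int_Jq_{2M}\le2^{3/2}+C_0\sup_Jm_M^{1/2}.
\]
The right side is bounded by a fixed integer $D\ge3$. Call the node \emph{good} if the right side is at most $3$, and \emph{bad} otherwise. Divide $J$ into $3$ intervals $J'$ if the node is good, and into $D$ intervals if it is bad, so that $\int_{J'}q_{2M}\le1$ for each. The pairs $(J',2M)$ are the children of $(J,M)$.

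Since $2^{3/2}<3$, every bad node satisfies $\sup_Jm_M\ge\eta:=(3-2^{3/2})^2/C_0^2$. The intervals along a branch are nested, and the scales are distinct. By Lemma \ref{persist}, a branch contains at most $B$ bad nodes.

Give the root weight $1$, and let each node share its weight equally among its children. Every node of generation $k$ has weight at least $3^{-k}D^{-B}$, so there are at most $D^B3^k$ of them. Their intervals cover $I$. For $N=2^kL$ we obtain
\[
\int_In_N\le\int_Iq_N\le D^B3^k\le D^B(N/L)^{8/5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $n=\sum_Nn_N$. The densities $\ell_L$ increase to $n$, and $\ell_{2L}\le4\ell_L$. By \eqref{rec} and Lemma \ref{mor}, $\int_{I_*}q_1\lesssim1$. Since $8/5<2$, Lemma \ref{tree} then gives
\begin{equation}\label{start}
\int_{I_*}\ell_1\lesssim1 .
\end{equation}

\emph{Step 1.} We claim that there are constants $A\geq2$ and $\eta>0$ with the following property. Suppose that
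\begin{equation}\label{state}
L_0\ge1,\qquad\int_I\ell_{L_0}\le\frac1{16},\qquad\int_In>1 .
\end{equation}
Then there are scales $M$ and $L'$ with
\[
L_0\le M<L',\qquad\int_I\ell_{L'}\le A^2,\qquad\sup_Im_M\ge\eta .
\]

Let $L\ge L_0$ be the largest scale with $\int_I\ell_L\le1$. Then $\int_I\ell_L>1/4$, and $\int_Iq_L\lesssim1$ by Lemma \ref{compare}. By Lemma \ref{tree}, we can fix $A$ so large that
\[
\sum_{N>AL}(L/N)^2\int_In_N\le CA^{-2/5}\le\frac1{16}.
\]
The scales $N\le L_0$ contribute at most $1/16$ to $\int_I\ell_L$. With $L'=AL$, it follows that
\[
\sum_{L_0<N\le L'}\int_In_N\ge\frac18,\qquad\int_I\ell_{L'}\le A^2 .
\]
Now sum the estimate of Lemma \ref{mor}, with $L'$ in place of $L$, over $1\le N\le L'$. By \eqref{basic} and $q_{L'}\lesssim\ell_{L'}$, we get $\sum_{1\le N\le L'}\int_I\nu_N\lesssim A^2$. The first bound in \eqref{rec} now gives
\[
\frac18\lesssim\sum_{L_0\le M<L'}\int_Im_M\nu_M\lesssim A^2\max_{L_0\le M<L'}\ \sup_Im_M .
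\]
This proves the claim.

\emph{Step 2.} By \eqref{start}, $I_*$ is a union of at most $C_1$ intervals on which $\int\ell_1\le1/16$. Let $I_1$ be one on which $\int n$ is largest. Suppose that $\int_{I_*}n>C_1(16A^2)^k$. Then $(I_1,1)$ satisfies \eqref{state}, and Step 1 gives scales $M_1<L_1'$.

Divide $I_1$ into $16A^2$ intervals on which $\int\ell_{L_1'}\le1/16$, and let $I_2$ be one on which $\int n$ is largest. Apply Step 1 to $(I_2,L_1')$, and continue in the same way. We obtain intervals $I_1\supset\dots\supset I_k$ and scales $M_1<\dots<M_k$ such that
\[
\int_{I_i}q_{M_i}\lesssim\int_{I_i}\ell_{L_i'}\le A^2,\qquad\sup_{I_i}m_{M_i}\ge\eta .
\]
By Lemma \ref{persist}, $k$ is bounded in terms of $R$. Hence so is $\|u\|_{Z(I_*)}^6=\int_{I_*}n$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

In setting (A), the mass and $K$ are conserved, and the potential energy is nonnegative. Thus
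\[
\|\dz\phi\|^2\lesssim|E[\phi_0]|+\|\phi_0\|^2+\|z\phi\|^2,\qquad\Big|\frac d{dt}\|z\phi\|^2\Big|\le2\|z\phi\|\|\dz\phi\| .
\]
By Gronwall's lemma, $\|\phi(t)\|_{\Sigma^1}$ is bounded on the part of the lifespan that lies in $I_T$. Proposition \ref{key} bounds the $S$ norm there. By Lemma \ref{local}, the solution extends to all of $I_T$ and has the stated properties. Since $T$ is arbitrary, (1) follows.

In setting (B), $\|\phi(t)\|_{\Sigma_0^1}^2\lesssim K[\phi_0]+E[\phi_0]$. The same argument gives a global solution with $\|\phi\|_{S(\R)}<\infty$, and Lemma \ref{local}\,(1) gives scattering. By \eqref{om}, $\|\phi\|_{W(\R)}$ is bounded in terms of $K+E$. If $\phi_0\neq0$, the scaling \eqref{scale} with $\mu^2=K/E$ makes both $K$ and $E$ equal to $(K^3E)^{1/4}$, and it does not change the $W$ norm. This proves (2).\qed

\section{Strong magnetic confinement limit}\label{Sml}

\subsection{Proof of Theorem \ref{main2}}

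For $0<\ep\le1$, put $U_\ep(t)=e^{-it(\cH/\ep^2+\cH_z)}$ and
\[
\|f\|_\ep=\|f\|_{X^1}+\ep^{1/4}\|f\|_{X^{5/4}},\qquad\|\psi\|_{Y_\ep(I)}=\sup_{t\in I}\|\psi(t)\|_\ep+\|\psi\|_{L^8(I,L^\infty(\R^3))}.
\]
All constants in this section are independent of $\ep$.

\begin{lemma}\label{stre}
$\|U_\ep(t)f\|_{Y_\ep(I_T)}\lesssim\|f\|_\ep$.
\end{lemma}
\begin{proof}
By Lemma \ref{long}, only the $L^8L^\infty$ norm has to be estimated. Let $U^1_\ep$ be the propagator with $V_1$ in place of $V$. For $N\ge1$, let $J_N=\chi(D_z/2N)e^{-H/N^2}$. By \eqref{mehler}, \eqref{disp} and Bernstein's inequality, for $\kappa|t|\le\delta$,
\[
\|J_NU_\ep^1(t)J_N\|_{L^1\to L^\infty}\lesssim\frac{N^2}{1+N^2|\sin(t/2\ep^2)|}\cdot\frac N{(1+N^2|t|)^{1/2}} .
\]
Integrating period by period, we see that the cube of the right side has integral
\[
\lesssim\ep^2N^7\sum_{k\ge0}(1+\ep^2N^2k)^{-3/2}\lesssim N^5(1+\ep N)^2 .
\]
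The $TT^*$ argument and Young's inequality give
\[
\|J_NU^1_\ep(t)g\|_{L^6(I_T,L^\infty)}^6\lesssim N^5(1+\ep N)^2\|g\|^6 .
\]

Let $\psi=U_\ep(t)f$ and $\psi_N=(T_N-T_{N/2})\psi$. Then $\psi_N$ solves the linear equation with forcing term $[T_N-T_{N/2},V]\psi$. Let $a_N$ be the sum of $\|\psi_N(0)\|$ and the $L^1L^2$ norm of this term. By \eqref{comm} with $s=1$ and $s=5/4$,
\[
\sum_NN^2(1+\ep N)^{1/2}a_N^2\lesssim\|f\|_\ep^2 .
\]
We have $\|\psi_N(t)\|\le a_N$ and $\psi_N=J_Ne^{H/N^2}\psi_N$, and $e^{H/N^2}$ is bounded on the range of $\Pi_{\le N}$. We apply Duhamel's formula, with $V_2\psi_N$ as an additional forcing term, and Bernstein's inequality. They give
\[
\|\psi_N\|_{L^6L^\infty}^6\lesssim N^5(1+\ep N)^2a_N^6,\qquad\|\psi_N(t)\|_{L^\infty}\lesssim N^{3/2}a_N\lesssim\frac{N^{1/2}\|f\|_\ep}{(1+\ep N)^{1/4}} .
\]
Lemma \ref{sum}, with $p=8$ and $q=6$, now yields
\[
\|\psi\|_{L^8L^\infty}^8\lesssim\|f\|_\ep^2\sum_N\big(N(1+\ep N)^{1/4}a_N\big)^6\lesssim\|f\|_\ep^8 .\qedhere
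\]
\end{proof}

Recall that $F_0(\psi)=|\psi|^8\psi$. We use the standard product estimate
\begin{equation}\label{prod}
\|fg\|_{X^s}\lesssim\|f\|_{L^\infty}\|g\|_{X^s}+\|g\|_{L^\infty}\|f\|_{X^s},\qquad0\le s\le2 .
\end{equation}

\begin{lemma}\label{stab}
Let $\Psi\in C(I_T,X^{5/4})$ satisfy $\|\Psi\|_{Y_\ep(I_T)}\le R$, and put
\[
\mathsf e(t)=\Psi(t)-U_\ep(t)\psi_0^\ep+i\int_0^tU_\ep(t-s)F_0(\Psi(s))\,ds .
\]
If $\|\mathsf e\|_{Y_\ep(I_T)}\le c(R)$, then \eqref{ep} has a solution $\psi^\ep$ on $I_T$ with data $\psi_0^\ep$, and
\[
\|\psi^\ep-\Psi\|_{Y_\ep(I_T)}\le C(R)\|\mathsf e\|_{Y_\ep(I_T)} .
\]
\end{lemma}
\begin{proof}
The difference $r=\psi^\ep-\Psi$ must solve
\[
r=-\mathsf e-i\int_0^tU_\ep(t-s)\big(F_0(\Psi+r)-F_0(\Psi)\big)\,ds .
\]
Divide $I_T$ into $C(R,\eta)$ intervals $J$ on which $\|\Psi\|_{L^8L^\infty}\le\eta$, where $\eta\le R$. If $r$ and $r'$ have norm at most $\eta$ in $Y_\ep(J)$, then \eqref{prod} gives
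\[
\int_J\|F_0(\Psi+r)-F_0(\Psi+r')\|_\ep\,dt\lesssim R\eta^7\|r-r'\|_{Y_\ep(J)} .
\]
For $\eta=\eta(R)$ small, Lemma \ref{stre} gives a contraction on each interval in turn. The bound on $r$ grows by a fixed factor at each step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix a small $\eta>0$, and choose $f\in X^2$ with $\|f-\psi_0\|_{X^1}\le\eta$. Let $\varphi$ be the solution of \eqref{lmt} with data $f$. We have $\|\phi\|_{S(I_T)}<\infty$ by Section \ref{Wp}. So Lemma \ref{local} gives, with $C$ independent of $\eta$,
\[
\|\varphi-\phi\|_{L^\infty X^1}\le C\eta,\qquad\|F(\varphi)\|_{L^1X^1}\le C,\qquad\varphi\in L^\infty X^2,\qquad F(\varphi)\in L^1X^2 .
\]
Put $\Psi=e^{-it\cH/\ep^2}\varphi$. It solves the linear equation for $U_\ep$ with forcing term $e^{-it\cH/\ep^2}F(\varphi)$. By Lemma \ref{stre}, $\|\Psi\|_{Y_\ep(I_T)}\le R$ for all small $\ep$, where $R$ is independent of $\eta$. The error in Lemma \ref{stab} is
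\[
\mathsf e=U_\ep(t)(f-\psi_0^\ep)+iU_\ep(t)g_\ep(t),\qquad g_\ep(t)=\int_0^tG(s/\ep^2,s)\,ds,
\]
where $G(\theta,s)=e^{is\cH_z}\big(F_\theta(\varphi(s))-F(\varphi(s))\big)$. We show that $\|U_\ep g_\ep\|_{Y_\ep(I_T)}\to0$.

The map $G$ is continuous with values in $X^2$, and it is $2\pi$-periodic in $\theta$ with mean zero. On a compact interval $J=[-\tau,\tau]$, split the integral into periods and use uniform continuity. This gives $\sup_J\|g_\ep\|_{X^2}\to0$. Since $X^2\subset L^\infty$, we get $\|U_\ep g_\ep\|_{Y_\ep(J)}\to0$, which is enough in setting (A).

In setting (B), let $y(s)=\sum_NN\sup_z|\Pi_N\varphi(s)|_2$. By Lemma \ref{trans} and \eqref{prod},
\[
\sup_\theta\|G(\theta,s)\|_{X^2}\le C_f\,y(s)^8 .
\]
The function $\sup_z|\Pi_N\varphi|_2$ is $O_f(N^{-2})$ in $L^4_t$ by \eqref{str}, and it is $O_f(N^{-1})$ in $L^\infty_t$. Hence it is $O_f(N^{-3/2})$ in $L^8_t$, and $y\in L^8(\R)$. Lemma \ref{stre} gives
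\[
\|U_\ep g_\ep\|_{Y_\ep(\R\setminus J)}\lesssim\sum_\pm\|g_\ep(\pm\tau)\|_{X^2}+C_f\int_{|s|>\tau}y^8\,ds .
\]
Letting $\ep\to+0$ and then $\tau\to\infty$ proves the claim.

By \eqref{data}, it follows that $\limsup_{\ep\to+0}\|\mathsf e\|_{Y_\ep(I_T)}\lesssim\eta$. Lemma \ref{stab} gives the solution $\psi^\ep$ for small $\ep$, together with
\[
\limsup_{\ep\to+0}\|e^{it\cH/\ep^2}\psi^\ep-\phi\|_{L^\infty(I_T,X^1)}\le C\eta .
\]
Uniqueness in the stated class follows from Gronwall's lemma in $L^2$, so $\psi^\ep$ does not depend on $\eta$. Letting $\eta\to0$ proves the convergence. Finally, $F_0(\psi^\ep)\in L^1(I_T,X^{5/4})$ by \eqref{prod}. In setting (B), $U_\ep(-t)\psi^\ep(t)$ therefore converges in $\Sigma_0^{5/4}$ as $t\to\pm\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

Fix a small nonzero $g\in C_c^\infty(\R^3)$, and put
\[
\psi_0^\ep(\bfx)=\Lambda_\ep^{-1}\mu^{1/2}g(\mu\bfx),\qquad\mu=\Lambda_\ep^8/\ep .
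\]
For small $\ep$ we have
\[
\|\psi_0^\ep\|_{\Sigma^1}\lesssim\Lambda_\ep^{-1},\qquad\ep^{1/4}\|\psi_0^\ep\|_{\Sigma^{5/4}}\le\Lambda_\ep,\qquad\|\psi_0^\ep\|_{L^{10}}^{10}=c\,\Lambda_\ep^6\ep^{-2}.
\]
By \eqref{prod} and Gronwall's lemma, a solution in the class of Theorem \ref{main2} with these data stays in $\Sigma^2$.

Suppose that along a sequence $\ep\to+0$ the solutions are bounded in $L^\infty([0,\tau],\Sigma_0^1)$. Since $\frac d{dt}\|z\psi^\ep\|\le\|\dz\psi^\ep\|$, they are bounded in $L^\infty([0,\tau],\Sigma^1)$. The quadratic part of the conserved Hamiltonian of \eqref{ep} is then $O(\ep^{-2})$. Hence, on $[0,\tau]$,
\[
\|\psi^\ep(t)\|_{L^{10}}^{10}\ge(c\Lambda_\ep^6-C)\ep^{-2}.
\]
On the other hand, $\cH$ commutes with $z\dz$, so the virial identity in $z$ reads
\[
\frac d{dt}\im\int z\,\overline{\psi^\ep}\,\dz\psi^\ep\,d\bfx=\|\dz\psi^\ep\|^2-\int zV'|\psi^\ep|^2\,d\bfx+\frac45\|\psi^\ep\|_{L^{10}}^{10}.
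\]
It shows that $\int_0^\tau\|\psi^\ep\|_{L^{10}}^{10}\,dt$ is bounded along the sequence. This is a contradiction.\qed

\end{document}
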